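\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\mL}{\mathcal L}
\newcommand{\mK}{\mathcal K}
\newcommand{\mB}{\mathbb B}
\newcommand{\bS}{\mathbf S}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Partial regularity and its failure in $L^\infty$]{Partial regularity and its failure for vectorial minimisers of $L^\infty$ functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

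\subjclass[2020]{49N60, 35B65, 35J47, 35J94, 49K20}
\keywords{Calculus of Variations in $L^\infty$; partial regularity; singular set; $\infty$-Laplace system; measure coefficients}

\begin{abstract}
Let $\Om\Subset\R^n$ and consider the maps $u:\Om\to\R^N$ which minimise $\|\D u\|_{L^\infty(\Om)}$ for given Dirichlet data. We show that partial regularity fails for this problem, whichever minimiser is selected. If $n\ge4$ and $N\ge3$, there are $C^\infty$ data, arbitrarily close to a linear map, for which the singular set of every minimiser fills as large a proportion of the domain as we please. With Lipschitz data this happens for all $n\ge3$ and $N\ge2$, and then no minimiser has a fractionally differentiable gradient or solves the $\infty$-Laplace system. In the opposite direction, we prove a regularity theorem, in all dimensions, for the divergence system with a measure coefficient that arises in $L^\infty$ minimisation and eigenvalue problems. Near almost every point of full rank, with respect to that measure, both the map and the measure are real analytic.
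\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $n,N\in\mathbb N$, let $\Om\Subset\R^n$ be a convex open set and let $\varphi:\overline\Om\to\R^N$ be Lipschitz. This paper is about the regularity of the solutions to the model problem
\begin{equation}\label{1.1}
\|\D u\|_{L^\infty(\Om)}=\inf\big\{\|\D v\|_{L^\infty(\Om)}\ :\ v\in\varphi+W^{1,\infty}_0(\Om;\R^N)\big\},
\end{equation}
where $u\in\varphi+W^{1,\infty}_0(\Om;\R^N)$ and matrices carry the Euclidean (Frobenius) norm. A minimiser can be perturbed at will wherever $|\D u|$ stays away from its maximum, so irregular minimisers are easy to find. The real question is whether \emph{some} minimiser is regular. The natural candidates are the limits of $p$-harmonic maps as $p\to\infty$ and the absolute minimisers, namely the maps which minimise on every open subset of $\Om$ (see \cite{CKM}). We write $\Sing(u)$ for the set of points of $\Om$ with no neighbourhood on which $u$ is $C^1$.

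In the neighbouring problems the answer is affirmative. For finite $p\geq2$, $p$-harmonic maps are $C^{1,\alpha}$ \cite{U}, and minimisers of uniformly quasiconvex integrals have a singular set of measure zero \cite{E}. For \eqref{1.1} with $N=1$, absolute minimisers are $C^{1,\alpha}$ in the plane \cite{S,ESa} and everywhere differentiable in all dimensions \cite{ESm}, and a recent preprint \cite{O} establishes $C^{1,\alpha}$ estimates for $n\ge3$. When $N\ge2$, homogeneous maps such as $z^2/|z|$ show that singularities do occur \cite{SS,BBDS}, so the most one can hope for is $\mL^n(\Sing(u))=0$. We have not found a proof or a counterexample in the literature. The rough solutions produced by convex integration \cite{K2,CKM} do not bear on the question, since they need not be minimisers and do not exclude regular ones.

Two PDE systems are attached to functionals of the form $\|f(\D u)\|_{L^\infty}$. The first is the Aronsson system, derived by Katzourakis \cite{K1}:
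\begin{equation}\label{1.2}
\p f(\D u)\,\D\big(f(\D u)\big)=0,\qquad f(\D u)\,[\![\p f(\D u)]\!]^\perp\div\big(\p f(\D u)\big)=0.
\end{equation}
Here $[\![X]\!]^\perp$ is the projection onto the orthogonal complement of the range of $X$. For $f=|\cdot|^2$ this is the $\infty$-Laplace system. Little is known about its relation to non-smooth minimisers; see \cite{AK} and \cite[Sec.~2]{M}. The second is a divergence system whose coefficient is an unknown measure. It appears in \cite{BB,EY}, was derived for vectorial $\infty$-eigenvalue problems in \cite{K}, and was developed further in \cite{KM,M}. Our starting point is \cite{K}, where that system is offered as the divergence counterpart of \eqref{1.2}. We ask what regularity it implies, and when it does lead back to \eqref{1.2}.

For our first two results we set $Q:=(-1,1)^n$ and suppose that
\begin{equation}\label{1.3}
\Om\text{ is bounded, open and convex},\qquad Q\subseteq\Om\subseteq(-1,1)\times\R^{n-1}.
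\end{equation}
This allows the cube itself, as well as $C^\infty$ domains with $\mL^n(\Om\setminus Q)$ arbitrarily small. Our main theorem is the following.

\begin{theorem}\label{theorem1}
Suppose that $n\ge4$, $N\ge3$ and that \eqref{1.3} holds. Let $\e\in(0,1)$ and $l\in\mathbb N$. Then there exist $\varphi\in C^\infty(\overline\Om;\R^N)$ and a relatively closed set $F\subseteq Q$ with
\[
\|\varphi-x_1e_1\|_{C^l(\overline\Om)}\le\e,\qquad \mL^n(F)\ge(1-\e)\mL^n(Q),
\]
such that \emph{every} minimiser $u$ of \eqref{1.1} has the following properties.

\smallskip
\noindent{\rm(A)} Each point of $F$ is a limit of points at which $u$ is not differentiable. In particular, $F\subseteq\Sing(u)$.

\smallskip
\noindent{\rm(B)} We have $\|\D u\|_{L^\infty(\Om)}=1$ and $u=x_1e_1$ on $F$.
\end{theorem}

Thus no selection principle can restore partial regularity. The conclusion applies to every absolute minimiser and to every subsequential limit of the $p$-harmonic extensions of $\varphi$. For Lipschitz data the failure is more severe and begins in lower dimensions. In the next statement $x=(z,y)\in\R^2\times\R^{n-2}$.

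\begin{theorem}\label{theorem2}
Suppose that $n\ge3$, $N\ge2$ and that \eqref{1.3} holds. Let $\e\in(0,1)$ and let $V:\R^{n-2}\to\R^N$ be any Lipschitz map with $\|\D V\|_{L^\infty}<1$. Then there exist a Lipschitz map $\varphi$ and a relatively closed set $F\subseteq Q$ with $\mL^n(F)\ge(1-\e)\mL^n(Q)$, such that \emph{every} minimiser $u$ of \eqref{1.1} has the following properties.

\smallskip
\noindent{\rm(A)} $F\subseteq\Sing(u)$, and $\D u\notin W^{s,1}(B)$ for every $s\in(0,1)$ and every ball $B\subseteq\Om$ centred on $F$.

\smallskip
\noindent{\rm(B)} $u(z,y)=V(y)$ on $F$. For a.e.\ $x_0\in F$ and all $q\in\mathbb N$,
\[
u(z,y)-V(y)=O(|x-x_0|^q)\quad\text{as }x=(z,y)\to x_0 .
\]

\noindent{\rm(C)} If $V(y)=\frac12\sin(y_1)e_1$, then $u$ has a second order Taylor expansion at a.e.\ point of $F$, and this expansion violates the $\infty$-Laplace system. Moreover, $u$ is not a $\mathcal D$-solution of that system in the sense of \cite{K2}.
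\end{theorem}

We now turn to the divergence system. As in \cite[Theorem 2]{K}, let $f$ be a positive definite quadratic form on $\R^{N\times n}$. Given an open set $O\subseteq\R^n$, we consider a locally Lipschitz map $u:O\to\R^N$, a Radon measure $\mu\ge0$ on $O$ and a Borel map $G:O\to\R^{N\times n}$ which satisfy
\begin{equation}\label{1.4}
\left\{
\begin{array}{ll}
(a)& f(\D u)\le1\ \ \mL^n\text{-a.e.},\qquad f(G)=1\ \ \mu\text{-a.e.},\smallskip\\
(b)& \div\big(\p f(G)\mu\big)=0\ \text{ in the sense of distributions},\smallskip\\
(c)& \text{there are }v_j\in C^1(O;\R^N)\text{ with }v_j\to u\text{ locally uniformly}\\
&\text{and }\D v_j\to G\text{ in }L^2_{\rm loc}(O,\mu).
\end{array}\right.
\end{equation}
Condition (c) says that $G$ is the gradient of $u$ as seen by $\mu$. No density or doubling condition is imposed on $\mu$.

\begin{theorem}\label{theorem3}
Let $n,N\geq1$ and suppose that $(u,G,\mu)$ satisfies \eqref{1.4}. Then there is an open set $O_0\subseteq O$ for which the following hold.

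\smallskip
\noindent{\rm(A)} On $O_0$ the map $u$ is real analytic, $\mu=m\mL^n$ with $m>0$ real analytic, $G=\D u$ a.e., $\p f(\D u)$ has rank $n$, and \eqref{1.2} holds classically.

\smallskip
\noindent{\rm(B)} The rank of $\p f(G)$ is less than $n$ at $\mu$-a.e.\ point of $O\setminus O_0$.
\end{theorem}

Theorem \ref{theorem3} applies to the $\infty$-eigenvalue problems of \cite{K} (Remark \ref{remark7}). It is false if the rank condition is dropped, by Theorem \ref{theorem1} (Section \ref{section8}).

The paper is arranged as follows. Section \ref{section2} collects elementary tools. In Section \ref{section3} we construct solutions of \eqref{1.4} in $\R^3$ which are singular along a line, are close to a linear map, and yet have smooth traces on two parallel planes. The Cauchy--Kovalevskaya theorem is used here, as it has been for singular solutions of other equations (e.g.\ \cite{WY}). In Sections \ref{section4} and \ref{section5} we stack singular solutions in the gaps of a Cantor-type set and obtain Theorems \ref{theorem1} and \ref{theorem2}. Sections \ref{section6} and \ref{section7} prove Theorem \ref{theorem3} by blow-up to a system of Stokes type, a scheme familiar from \cite{EG}. The main difficulty there is that $\mu$ is only a measure. It is overcome by Lemma \ref{lemma10}, which is in the spirit of Allard's constancy lemma \cite{A} and of \cite{DR}. Section \ref{section8} contains examples and the cases left open.

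\section{Preliminaries and discussion of hypotheses}\label{section2}

Balls $\mB_r(x)$ are open and $\mB_r=\mB_r(0)$. The space $W^{1,\infty}_0$ consists of the Lipschitz maps vanishing on the boundary. We identify $\R^2$ with $\mathbb C$ and regard $\R^k$ as a subspace of $\R^N$ when $k\le N$. If maps with $|\D\Phi_J|\le1$ a.e.\ converge pointwise on a convex domain, then they converge weakly* in $W^{1,\infty}_{\rm loc}$, so the limit obeys the same bound. This is how we glue infinitely many pieces.

For $k\ge2$ and $z=re^{i\theta}$, consider the homogeneous maps $w_k(z):=re^{ik\theta}$ (cf.\ \cite{SS,BBDS}). A computation in polar coordinates gives
\begin{equation}\label{2.1}
|\D w_k|^2=1+k^2,\qquad \div\big(|z|^{k^2-1}\D w_k\big)=0 .
\end{equation}
The field $|z|^{k^2-1}\D w_k$ is locally Lipschitz, so the equation holds weakly across $z=0$.

The next lemma is the usual calibration argument; compare \cite[Lemma 14]{K} and \cite{KM}.

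\begin{lemma}\label{lemma4}
Write $x=(x',y)\in\R^d\times\R^{n-d}$ with $d\ge1$, and let $P\subseteq\R^{n-d}$ be a ball with $S:=\Om\cap\{y\in P\}\ne\emptyset$. Let $\Phi\in\varphi+W_0^{1,\infty}(\Om;\R^N)$ satisfy $|\D\Phi|\le1$ a.e., and $\Phi(x)=U(x')$ on $S$. Suppose that, near the projection of $\overline\Om$ onto $\R^d$, the map $U$ is Lipschitz and
\[
|\D U|=1\ \text{ a.e.},\qquad\div(m\D U)=0,
\]
for a bounded function $m$ which is positive a.e. Then the infimum in \eqref{1.1} is $1$, and every minimiser equals $\Phi$ on $S$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma4}]
Set $\omega:=m(x')\mathbf 1_P(y)$. The columns of $\omega\D\Phi$ corresponding to $y$ vanish, so this bounded field is divergence free in $\Om$. Hence $\int_\Om\omega\,\D\Phi:\D(u-\Phi)=0$ for every competitor $u$, which gives
\[
\int_\Om\omega\,|\D u-\D\Phi|^2=\int_\Om\omega\,\big(|\D u|^2-1\big).
\]
If $\|\D u\|_{L^\infty(\Om)}\le1$, then $\D u=\D\Phi$ a.e.\ on $S$, and in particular $\|\D u\|_{L^\infty(\Om)}=1$. Since $S$ is convex and $\overline S$ meets $\p\Om$, we also get $u=\Phi$ on $S$.
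\end{proof}

\begin{lemma}\label{lemma5}
Let $d\ge1$, $\e\in(0,1)$, $Y:=(-1,1)^d$ and $Z:=(-1,1)^2$. There are points $z_j\in Z$ and balls $B_j=\mB_{r_j}(y_j)$, $j\ge1$, with pairwise disjoint closures contained in $Y$ and with $r_j\le\e2^{-j^2}$, such that $K:=Y\setminus\bigcup_jB_j$ has these properties: $\mL^d(K)\ge(1-\e)\mL^d(Y)$, and each point of $Z\times K$ is the limit of a subsequence of $(z_j,y_j)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma5}]
Enumerate the pairs $(z,B)$, where $z\in Z$ is rational and $B\subseteq Y$ is a ball with rational centre and radius. Go through the list. If $B$ is covered by the closures of the balls chosen so far, skip the pair. Otherwise choose the next ball $B_j$, with $r_j\le\e2^{-j^2}$ and with closure in the uncovered part of $B$, and put $z_j:=z$. The measure bound follows from $\sum_j(2r_j)^d\le2^d\e$.

Suppose that $B$ contains a point $y\in K$. If finitely many $\overline{B_j}$ covered $B$, then one of them would do so by connectedness, and $y$ would lie in $B_j$. So no pair $(z,B)$ with this $B$ is skipped, and the last claim follows.
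\end{proof}

Next we discuss \eqref{1.4}. Write $f(X)=\bS X:X$ with $\bS$ symmetric and positive definite, so that $\p f(X)=2\bS X$, and set $\ip XY:=\bS X:Y$. If $f(A)=1$ and $f(X)\le1$, then
\begin{equation}\label{2.2}
\tfrac12f(X-A)\le1-\ip AX,\qquad\text{with equality when }f(X)=1.
\end{equation}
Hypothesis \eqref{1.4} is invariant under the rescaling $u\mapsto r^{-1}u(x_0+r\,\cdot)$ and under multiplication of $\mu$ by a positive constant.

\begin{lemma}\label{lemma6}
Suppose that \eqref{1.4} holds, let $\zeta\in C^1_c(O)$, and let $v$ be $C^1$ near the support of $\zeta$. Then
\begin{equation}\label{2.3}
\int\zeta\big(1-\ip G{\D v}\big)\d\mu=\int\ip G{(v-u)\ot\D\zeta}\d\mu .
\end{equation}
If $v$ is affine with gradient $A$ and $f(A)=1$, then
\begin{equation}\label{2.4}
\begin{split}
\int\zeta\big(1-\ip AG\big)\d\mu&+\int\zeta\big(1-\ip A{\D u}\big)\d x\\
&=-\int\big\langle(u-v)\ot\D\zeta,\ G\d\mu-A\d x\big\rangle .
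\end{split}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma6}]
For \eqref{2.3}, test (b) with $\zeta(v_j-v)$ and let $j\to\infty$. For \eqref{2.4}, add to it the identity
\[
\int\zeta\big(1-\ip A{\D u}\big)\d x=-\int\zeta\ip A{\D(u-v)}\d x=\int\ip A{(u-v)\ot\D\zeta}\d x.\qedhere
\]
\end{proof}

\begin{remark}\label{remark7}
In \cite{K} one minimises $\|f(\D u)\|_{L^\infty}$ in $W^{1,\infty}_0$ subject to $\|g(u)\|_{L^\infty}=1$. For quadratic $f$, \cite[Theorem 2, Lemma 20, Corollary 21]{K} provide a minimiser $u_\infty$, with value $\Lambda_\infty$, which solves
\[
\div\big(\p f(\D u^\star_\infty)\mu_\infty\big)+\Lambda_\infty\p g(u_\infty)\nu_\infty=0 .
\]
There $\nu_\infty$ is carried by $\{g(u_\infty)=1\}$, we have $f(\D u_\infty^\star)=\Lambda_\infty$ $\mu_\infty$-a.e., and $\D u_\infty^\star$ is the $L^2(\mu_\infty)$ limit of the gradients of smooth uniform approximations of $u_\infty$. Hence $(\Lambda_\infty^{-1/2}u_\infty,\Lambda_\infty^{-1/2}\D u_\infty^\star,\mu_\infty)$ satisfies \eqref{1.4} in $O=\Om\cap\{g(u_\infty)<1\}$.
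\end{remark}

\section{Singular solutions with smooth traces}\label{section3}

In this section $(t,z)\in\R\times\mathbb C$, $s:=|z|^2$ and $w:=w_3$. Note that $s\,w(z)=z^3$ is smooth. For $|\delta|$ small, the map $(\sqrt{1-10\delta^2}\,t,\,\delta w(z))$ is a singular solution close to a linear map. Its singular line, however, is visible in the boundary values. We need the strength of the singularity to vanish where that line leaves the domain.

\begin{proposition}\label{proposition8}
For all small $\tau>0$ there are real analytic functions $a^\tau,b^\tau,h^\tau$ of $(t,s)$, defined on any prescribed bounded subset of $\R^2$ once $\tau$ is small enough, with the following properties.

\smallskip
\noindent{\rm(1)} The map $U^\tau(t,z):=\big(b^\tau(t,|z|^2),\,a^\tau(t,|z|^2)w(z)\big)\in\R\times\mathbb C$ and the weight $m^\tau:=|z|^8\exp h^\tau(t,|z|^2)$ satisfy $|\D U^\tau|=1$ a.e.\ and $\div(m^\tau\D U^\tau)=0$.

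\smallskip
\noindent{\rm(2)} $a^\tau\to0$ and $b^\tau\to t$ in $C^\infty_{\rm loc}(\R^2)$ as $\tau\to0$.

\smallskip
\noindent{\rm(3)} $a^\tau(\pm1,0)=0$, and $U^\tau$ fails to be differentiable at $(t,0)$ for all but finitely many $t\in[-1,1]$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition8}]
Let $U=(b,aw)$ and $m=s^4e^h$, where $a,b,h$ depend on $(t,s)$. We use \eqref{2.1} with $k=3$, together with $z\cdot\D w=w$ and $|w|^2=s$. For $z\ne0$, the system $\div(m\D U)=0$ becomes
\begin{align}
b_{tt}+h_tb_t+4sb_{ss}+20b_s+4sh_sb_s&=0,\label{3.1}\\
a_{tt}+h_ta_t+4sa_{ss}+24a_s+4sh_sa_s+2h_sa&=0,\label{3.2}
\end{align}
and $|\D U|^2$ equals
\[
W:=b_t^2+sa_t^2+4sb_s^2+(a+2sa_s)^2+9a^2 .
\]
All the coefficients are polynomial in $s$, so $s=0$ is an ordinary point. We complete \eqref{3.1}--\eqref{3.2} with the equation $\frac12\p_tW=0$, that is
\begin{equation}\label{3.3}
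b_tb_{tt}+sa_ta_{tt}+4sb_sb_{ts}+(a+2sa_s)(a_t+2sa_{ts})+9aa_t=0 .
\end{equation}
The three equations are linear in $(b_{tt},a_{tt},h_t)$, with determinant $-(b_t^2+sa_t^2)$. Where this is non-zero, they express $(b_{tt},a_{tt},h_t)$ as analytic functions of $s$, of $h_s$, and of the remaining derivatives of $a,b$ of order at most two. This is a system in Kovalevskaya form, of orders $(2,2,1)$. We introduce a parameter $\lambda$, treated as one more space variable, and prescribe at $t=0$
\[
a=\lambda+s,\quad a_t=0,\quad b=0,\quad b_t=\sqrt{1-(\lambda+3s)^2-9(\lambda+s)^2},\quad h=0 .
\]
By the Cauchy--Kovalevskaya theorem \cite[\S2]{P}, there is a unique solution which is analytic in $(t,s,\lambda)$ near the origin. We have $W=1$ at $t=0$, hence everywhere by \eqref{3.3}. By uniqueness, $b$ is odd in $t$, while $a$ and $h$ are even. The field $m\D U$ is locally Lipschitz, so it is weakly divergence free across $z=0$ as well.

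At the origin, \eqref{3.2} gives $a_{tt}=-24$. Therefore $a(t,0,0)=-12t^2+O(t^4)$, whilst $a(0,0,\lambda)=\lambda$. The implicit function theorem yields $\lambda(\tau)=12\tau^2+O(\tau^3)$ with $a(\pm\tau,0,\lambda(\tau))=0$. We define
\[
(a^\tau,b^\tau,h^\tau)(t,s):=(a,\tau^{-1}b,h)\big(\tau t,\tau^2s,\lambda(\tau)\big).
\]
Since $w$ is $1$-homogeneous, $U^\tau=\tau^{-1}U(\tau\,\cdot)$, and (1) follows. Part (2) holds because $a$ vanishes at the origin and $b/t$ is analytic with value $1$ there. Finally, $a^\tau(\pm1,0)=0$ and $a^\tau(0,0)=\lambda(\tau)\ne0$, so the analytic function $a^\tau(\cdot,0)$ has finitely many zeros in $[-1,1]$. For fixed $t$, the second component of $U^\tau$ is $a^\tau(t,0)w(z)+O(|z|^3)$. As $w$ is $1$-homogeneous and not linear, this is not differentiable at $z=0$ unless $a^\tau(t,0)=0$.
\end{proof}

\section{Failure of partial regularity, part I}\label{section4}

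\begin{proof}[Proof of Theorem \ref{theorem1}]
Write $x=(t,z,y)\in\R\times\R^2\times\R^{n-3}$ and $I(x):=te_1$. Apply Lemma \ref{lemma5} with $d=n-3$ and set $F:=(-1,1)\times Z\times K$.

\smallskip
\emph{Step 1: an extension with $|\D\Phi|\le1$.} For each $j$, choose $\chi_j\in C_c^\infty(\mB_{3r_j/4}(y_j))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $\mB_{r_j/2}(y_j)$. Choose also $\beta_j\in C_c^\infty(B_j)$ which vanishes on $P_j:=\mB_{r_j/4}(y_j)$ and is positive on the closed shell $\{r_j/2\le|y-y_j|\le3r_j/4\}$, with $0\le\beta_j\le1$ and $|\D\beta_j|\le\frac14$. We are free to multiply $\beta_j$ by a small positive constant. Once $\beta_j$ is fixed, let
\[
U_j(t,z):=U^{\tau_j}(t,z-z_j),
\]
where $\tau_j$ is so small that $U_j$ is defined near $\overline\Om$ and
\begin{equation}\label{4.1}
|U_j-I|\le1,\qquad|\D\chi_j|\,|U_j-I|\le\tfrac12\sin\beta_j\qquad\text{on }\overline\Om .
\end{equation}
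This is possible because $\sin\beta_j$ has a positive minimum on the support of $\D\chi_j$. Define $\Phi:=I$ when $y\notin\bigcup_jB_j$, and
\begin{equation}\label{4.2}
\Phi:=\cos\beta_j(y)\,\Big[\big(1-\chi_j(y)\big)I+\chi_j(y)U_j\Big]\qquad\text{when }y\in B_j .
\end{equation}
The bracket is a convex combination of two maps whose gradients in $(t,z)$ have norm $1$, and its modulus is at most $2$. By \eqref{4.1},
\[
|\D_{(t,z)}\Phi|\le\cos\beta_j,\qquad|\D_y\Phi|\le2|\D\beta_j|\sin\beta_j+\tfrac12\sin\beta_j\le\sin\beta_j .
\]
Also, $\Phi=I$ for $y\in B_j$ near $\p B_j$. Modifying $I$ over finitely many balls at a time, we see that $\Phi$ is Lipschitz and $|\D\Phi|\le1$ a.e.

\smallskip
\emph{Step 2: the trace of $\Phi$ is smooth.} Fix $\kappa_j\in C_c^\infty(Z)$, equal to $1$ near $z_j$, and put
\[
\widetilde U_j:=U_j-\big(0,\ \kappa_j(z)\,a^{\tau_j}(t,0)\,w(z-z_j)\big).
\]
Write $a^\tau(t,s)=a^\tau(t,0)+s\,\tilde a^\tau(t,s)$, so that $\tilde a^\tau\to0$ in $C^\infty_{\rm loc}$. The second component of $\widetilde U_j$ is
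\[
\tilde a^{\tau_j}\big(t,|z-z_j|^2\big)(z-z_j)^3+\big(1-\kappa_j(z)\big)a^{\tau_j}(t,0)\,w(z-z_j).
\]
Hence $\widetilde U_j$ is smooth, and it tends to $I$ in $C^\infty(\overline\Om)$ as $\tau_j\to0$. Define $\varphi$ in the same way as $\Phi$, with $\widetilde U_j$ in place of $U_j$. Then
\[
\varphi=I+\sum_j\varphi_j,\qquad\varphi_j:=(\cos\beta_j-1)I+\chi_j\cos\beta_j\,(\widetilde U_j-I).
\]
By choosing first $\beta_j$ and then $\tau_j$ small enough, we arrange that $\|\varphi_j\|_{C^{l+j}(\overline\Om)}\le\e2^{-j}$. Thus $\varphi\in C^\infty(\overline\Om;\R^N)$ and $\|\varphi-I\|_{C^l(\overline\Om)}\le\e$.

The maps $\varphi$ and $\Phi$ can differ only where $(z,y)\in Z\times Y$. By \eqref{1.3}, a point of $\p\Om$ with this property has $t=\pm1$, and there $a^{\tau_j}(t,0)=0$. Consequently $\varphi=\Phi$ on $\p\Om$.

\smallskip
\emph{Step 3: conclusion.} For $y\in P_j$ we have $\Phi=U_j$. By Proposition \ref{proposition8}(1) and Lemma \ref{lemma4}, the infimum in \eqref{1.1} is $1$ and every minimiser $u$ satisfies
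\[
u(t,z,y)=U_j(t,z)\qquad\text{on }\Om\cap\{y\in P_j\},\ \text{ for all }j.
\]
So $u$ is not differentiable at $(t,z_j,y_j)$ for all but finitely many $t\in(-1,1)$. By Lemma \ref{lemma5}, such points accumulate at every point of $F$, which proves (A). For $(z,y)\in Z\times K$, the curve $u(\cdot,z,y)$ is $1$-Lipschitz on $[-1,1]$ and joins $-e_1$ to $e_1$. It therefore equals $te_1$, which proves (B).
\end{proof}

\section{Failure of partial regularity, part II}\label{section5}

Here $x=(z,y)\in\R^2\times\R^{n-2}$ and $\hat w_k:=(1+k^2)^{-1/2}w_k$. We exploit the fact that $|\D\hat w_k|=1$ although $\hat w_k\to0$ locally uniformly as $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{theorem2}]
Apply Lemma \ref{lemma5} with $d=n-2$ and set $F:=Z\times K$.

\smallskip
\emph{Step 1: the data.} Choose $\eta>0$ with $(1+\eta)\|\D V\|_{L^\infty}\le1$. Set $\sigma_j:=\frac12r_je^{-1/\eta}$ and, for $y\in B_j$,
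\[
\Theta_j(y):=y_j+\Big(1+\eta\log\frac{|y-y_j|}{r_j}\Big)^{\!+}(y-y_j).
\]
This map is $(1+\eta)$-Lipschitz, is the identity on $\p B_j$, and equals $y_j$ on $\mB_{2\sigma_j}(y_j)$. Hence $|\D(V\circ\Theta_j)|\le1$ a.e., as one sees by mollifying $V$. Let $\chi_j(y)$ be $1$ if $|y-y_j|\le\sigma_j$, be $0$ if $|y-y_j|\ge2\sigma_j$, and be $\cos\big(\pi(|y-y_j|-\sigma_j)/(2\sigma_j)\big)$ in between. Take $k_j$ so large that $|\hat w_{k_j}(z)|\le\sigma_j/2$ on $\overline\Om$; one more condition on $k_j$ is imposed in Step 2. Define $\varphi:=V(y)$ when $y\notin\bigcup_jB_j$, and
\[
\varphi(z,y):=V(\Theta_j(y))+\chi_j(y)\,\hat w_{k_j}(z)\qquad\text{when }y\in B_j .
\]
Where $\chi_j\ne0$ the first term is constant, and
\[
|\D\varphi|^2=\chi_j^2+|\D\chi_j|^2|\hat w_{k_j}|^2\le\chi_j^2+\Big(\frac\pi4\Big)^2(1-\chi_j^2)\le1 .
\]
So $\varphi$ is Lipschitz and $|\D\varphi|\le1$ a.e. By \eqref{2.1} and Lemma \ref{lemma4}, every minimiser $u$ is $1$-Lipschitz and satisfies
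\begin{equation}\label{5.1}
u(z,y)=V(y_j)+\hat w_{k_j}(z)\qquad\text{on }Z\times\mB_{\sigma_j}(y_j),\ \text{ for all }j.
\end{equation}
Letting $y_j$ tend to a point of $K$, we find that $u=V(y)$ on $F$.

\smallskip
\emph{Step 2: proof of} (A). We have $\D_zu=0$ on $F$, whereas $|\D_zu|=1$ a.e.\ on the sets in \eqref{5.1}, which accumulate at every point of $F$. Therefore $F\subseteq\Sing(u)$.

For each $j$, fix a ball $B_j'\subseteq Z\times\mB_{\sigma_j}(y_j)$ centred at $(z_j,y_j)$, of diameter at most $1$. As $k\to\infty$, the gradients $\D\hat w_k$ converge weakly to $0$ and have norm $1$, so no subsequence converges in $L^1(B_j')$. By the compactness of the fractional Sobolev embedding, their Gagliardo seminorms of any fixed order tend to infinity. We require of $k_j$ that
\[
[\D\hat w_{k_j}]_{W^{1/(j+1),1}(B_j')}\ge j .
\]
A ball $B$ centred on $F$ contains $B_j'$ for infinitely many $j$. On sets of diameter at most $1$ the seminorm increases with the order. Hence $[\D u]_{W^{s,1}(B)}\ge j$ for infinitely many $j$, whatever $s\in(0,1)$.

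\smallskip
\emph{Step 3: proof of} (B). By \eqref{5.1} and the Lipschitz bounds,
\[
|u(z,y)-V(y)|\le3r_j\le3\cdot2^{-j^2}\qquad\text{on }Z\times B_j .
\]
By the Borel--Cantelli lemma, a.e.\ $y_0\in K$ lies on none of the spheres $\p B_j$ and satisfies $|y_0-y_j|\ge2^{1-j}$ for all large $j$. If $y\in B_j$ is close to such a point $y_0$, then $j$ is large and $|y-y_0|\ge2^{-j}$. Thus $|u(z,y)-V(y)|\le3|y-y_0|^j$. For $y\in K$ the difference is zero, so (B) follows.

\smallskip
\emph{Step 4: proof of} (C). Regard $V$ as a function of $x$. By (B), $u$ and $V$ have the same Taylor expansion at a.e.\ point of $F$. For $f=|\cdot|^2$, the first expression in \eqref{1.2} evaluated at $V$ is $-\frac12\cos^2(y_1)\sin(y_1)e_1$, which is non-zero a.e.

A $\mathcal D$-solution must satisfy the system at a.e.\ point when $\D^2u$ is replaced by any finite element of the support of any Young measure generated by the difference quotients of $\D u$. Now $\D u=\D V$ a.e.\ on $F$, and $\mL^n(F\setminus(F-h))\to0$ as $h\to0$. So these quotients converge in measure on $F$ to $\D^2V$, and each such Young measure is the Dirac mass at $\D^2V$ a.e.\ on $F$. Hence $u$ is not a $\mathcal D$-solution.
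\end{proof}

\section{Estimates for the measure coefficient}\label{section6}

In this section and the next, $(u,G,\mu)$ satisfies \eqref{1.4}. We fix a compact set $\mK$ of matrices $A$ such that $f(A)=1$ and $\bS A$ has rank $n$. Constants depend only on $n,N,f$ and $\mK$, unless indicated otherwise. Fix a radial $\theta\in C_c^\infty(\mB_{1/2})$ with $\theta\ge0$ and $\int\theta=1$, and let $\theta_r:=r^{-n}\theta(\cdot/r)$. For $\overline{\mB_r(x)}\subseteq O$ we set $c(x,r):=(\theta_r*\mu)(x)$. When $c(x,r)>0$ and $f(A)=1$, we define the excess
\[
e(x,r,A):=\frac1{c(x,r)r^n}\int_{\mB_r(x)}\big(1-\ip AG\big)\d\mu+\frac1{r^n}\int_{\mB_r(x)}\big(1-\ip A{\D u}\big)\d\mL^n .
\]
It is invariant under the rescalings of Section \ref{section2}. By \eqref{2.2}, it controls $G-A$ in $L^2(\mu)$ and $\D u-A$ in $L^2(\mL^n)$.

Let $\mathcal H$ be the space of functions in $C^{0,1/2}(\R^n)$ which vanish outside $\mB_1$, with H\"older norm $\|\cdot\|_{\mathcal H}$. We use the Bogovski\u{\i} operator $\mathcal B$ associated with $\theta$. It is a pseudodifferential operator of order $-1$, it preserves the property of being supported in $\overline{\mB_1}$, and
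\[
\div\mathcal Bg=g-\theta\int g\d x ;
\]
see \cite[Sec.~3]{CM}. In particular, for $g\in\mathcal H$ the entries of $\D\mathcal Bg$ lie in $\mathcal H$, and
\begin{equation}\label{6.1}
\|\D\mathcal Bg\|_{L^2}\le C\|g\|_{L^2},\qquad\|\D\mathcal Bg\|_{\mathcal H}\le C\|g\|_{\mathcal H}.
\end{equation}

\begin{lemma}\label{lemma9}
Let $\overline{\mB_1}\subseteq O$ and $A\in\mK$. Then, for all $g\in\mathcal H$,
\begin{align}
\big|\mu(\mB_1)-c(0,1)\mL^n(\mB_1)\big|&\le C\int_{\mB_1}|G-A|\d\mu,\label{6.2}\\
\Big|\int g\d\mu-c(0,1)\int g\d x\Big|&\le C\int_{\mB_1}|G-A|\,|\D\mathcal Bg|\d\mu.\label{6.3}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma9}]
Let $X\in C^1(\overline{\mB_1};\R^n)$ vanish on $\p\mB_1$. Put $M:=\bS A$ and $R:=M(M^\top M)^{-1}$, so that $\ip A{\D(RX)}=\div X$. We test \eqref{1.4}(b) with $RX$. This is legitimate, since $X$ can be cut off near $\p\mB_1$ with uniformly bounded gradients and $\mu(\mB_1)<\infty$. We obtain
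\[
\Big|\int_{\mB_1}\div X\d\mu\Big|=\Big|\int_{\mB_1}\ip{A-G}{R\,\D X}\d\mu\Big|\le C\int_{\mB_1}|G-A|\,|\D X|\d\mu .
\]
The choice $X=\mathcal Bg$ gives \eqref{6.3}. For \eqref{6.2}, take
\[
X(x)=x\int_0^1\big(1-\mL^n(\mB_1)\theta(\lambda x)\big)\lambda^{n-1}\d\lambda,
\]
which vanishes on $\p\mB_1$ and has divergence $1-\mL^n(\mB_1)\theta$.
\end{proof}

The next lemma allows us to treat $\mu$ as if it were a bounded density, up to an error which is almost of the order of the excess.

\begin{lemma}\label{lemma10}
Let $\overline{\mB_1}\subseteq O$, $A\in\mK$, $c(0,1)=1$ and $E:=e(0,1,A)\le1$. Set
\[
\gamma:=1-\frac1{2n+4},\qquad\mathcal N_E(g):=\|g\|_{L^2}+E^{\gamma/2}\|g\|_{\mathcal H}.
\]
Then $\mu(\mB_1)\le C$ and, for all $g\in\mathcal H$,
\[
\|g\|_{L^2(\mu)}\le C\mathcal N_E(g),\qquad\Big|\int g\d\mu-\int g\d x\Big|\le C\sqrt E\,\mathcal N_E(g).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma10}]
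By \eqref{6.2} we have $\mu(\mB_1)\le C+C\sqrt{\mu(\mB_1)}$, so $\mu(\mB_1)\le C$. Hence the inequality
\begin{equation}\label{6.4}
\|g\|^2_{L^2(\mu)}\le C\big(\|g\|_{L^2}^2+E^\sigma\|g\|^2_{\mathcal H}\big)\qquad\text{for all }g\in\mathcal H
\end{equation}
holds with $\sigma=0$. Suppose that it holds for some $\sigma\in[0,1)$. We apply it to the entries of $\D\mathcal Bg$ and use \eqref{6.1}, \eqref{6.3} and the Cauchy--Schwarz inequality to get
\begin{equation}\label{6.5}
\Big|\int g\d\mu-\int g\d x\Big|\le C\sqrt E\big(\|g\|_{L^2}+E^{\sigma/2}\|g\|_{\mathcal H}\big).
\end{equation}
Replacing $g$ by $g^2$ yields
\[
\int g^2\d\mu\le\|g\|_{L^2}^2+C\sqrt E\,\|g\|_{L^2}\|g\|_{\mathcal H}+CE^{(1+\sigma)/2}\|g\|_{\mathcal H}^2 .
\]
Since $E\le1$, Young's inequality gives \eqref{6.4} with $(1+\sigma)/2$ in place of $\sigma$. After finitely many steps we have $\sigma\ge\gamma$, and then \eqref{6.4}--\eqref{6.5} are the claimed bounds.
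\end{proof}

\section{Regularity at points of full rank}\label{section7}

The linearisation of \eqref{1.4} about $A\in\mK$ is the system
\begin{equation}\label{7.1}
\div\bS(\D H+PA)=0,\qquad\ip A{\D H}=0,
\end{equation}
for a map $H$ and a scalar $P$. Let $\mathcal A(\xi)$ be the symmetric matrix defined by $\mathcal A(\xi)\eta\cdot\eta=f(\eta\ot\xi)$, and let $M=\bS A$. Up to sign, the determinant of the symbol of \eqref{7.1} is
\[
q_A(\xi):=\det\mathcal A(\xi)\,\big(M\xi\cdot\mathcal A(\xi)^{-1}M\xi\big).
\]
This is a homogeneous polynomial of degree $2N$. It is positive for $\xi\ne0$, because $M$ is injective. Thus \eqref{7.1} is elliptic in the sense of Douglis and Nirenberg. By Cramer's rule, each component of a distributional solution $(H,P)$ solves the scalar elliptic equation $q_A(\p)\phi=0$. Consequently $(H,P)$ is smooth, and its derivatives are bounded in the interior in terms of its $L^2$ norm, uniformly for $A\in\mK$.

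\begin{proposition}\label{proposition11}
There are $\vartheta\in(0,\frac14)$ and $\e_0,C_0>0$ with the following property. If $A\in\mK$, $c(x,r)>0$ and $E:=e(x,r,A)\le\e_0$, then $c(x,\vartheta r)>0$ and there is a matrix $A'$ such that
\[
f(A')=1,\qquad|A'-A|\le C_0\sqrt E,\qquad e(x,\vartheta r,A')\le\tfrac12E .
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proposition11}]
We may assume that $x=0$, $r=1$ and $c(0,1)=1$. Lemma \ref{lemma10} with $g=\theta_\vartheta$ gives $|c(0,\vartheta)-1|\le C(\vartheta)\sqrt E$. If $E=0$, take $A'=A$. The constants $\vartheta$ and $C_0$ are specified in Step 3. Suppose that with these constants the claim fails for a sequence $(u_k,G_k,\mu_k)$ and matrices $A_k\to A$ in $\mK$, with $0<E_k\to0$. We pass to subsequences without relabelling.

\smallskip
\emph{Step 1: compactness.} Let $h_k:=u_k-A_kx-b_k$, with $b_k$ chosen so that $h_k$ has mean zero on $\mB_1$, and let $H_k:=h_k/\sqrt{E_k}$. By \eqref{2.2} and Poincar\'e's inequality, $\|H_k\|_{W^{1,2}(\mB_1)}\le C$. So $H_k\to H$ weakly in $W^{1,2}(\mB_1)$ and strongly in $L^2(\mB_1)$. The maps $h_k$ are uniformly Lipschitz, so interpolation gives $\|h_k\|_{L^\infty(\mB_1)}\le CE_k^{1/(n+2)}$ and $\|h_k\|_{C^{0,1/2}(\mB_1)}\le CE_k^{1/(2n+4)}$. By the choice of $\gamma$,
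\begin{equation}\label{7.2}
E_k^{\gamma/2}\|H_k\|_{C^{0,1/2}(\mB_1)}\le CE_k^{1/(4n+8)}\longrightarrow0 .
\end{equation}
Consider the following measures on $\mB_1$:
\[
\pi_k:=\frac{\mu_k-\mL^n}{\sqrt{E_k}},\qquad\Xi_k:=\frac{(G_k-A_k)\mu_k}{\sqrt{E_k}},\qquad\Sigma_k:=\frac{G_k\mu_k-A_k\mL^n}{\sqrt{E_k}}=\Xi_k+A_k\pi_k .
\]
By Lemma \ref{lemma10}, the integral of $g\in\mathcal H$ against each of them is bounded by $C\mathcal N_{E_k}(g)$. Hence they converge in distributions to functions $P$, $\Xi$ and $\Sigma=\Xi+PA$, whose $L^2$ norms are at most $C$. Also $\mu_k\to\mL^n$ weakly* in $\mB_1$. The same bound, together with approximation of $g$ in $L^2$ by test functions, shows that
\begin{equation}\label{7.3}
\int g_k\d\Sigma_k\to\int g\,\Sigma\d x\quad\text{if }g_k\to g\text{ in }L^2\text{ and }E_k^{\gamma/2}\|g_k\|_{\mathcal H}\to0 .
\end{equation}
By \eqref{1.4}(b) we have $\div\bS\Sigma=0$. The function $\ip{A_k}{\D H_k}=-(1-\ip{A_k}{\D u_k})/\sqrt{E_k}$ has $L^1$ norm at most $\sqrt{E_k}$, so $\ip A{\D H}=0$.

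\smallskip
\emph{Step 2: $\Xi=\D H$.} Fix $\zeta\in C_c^\infty(\mB_1)$ with $0\le\zeta\le1$. For small $\ell>0$, a superscript $\ell$ denotes convolution with $\theta_\ell$. This operation preserves affine maps, and $f(\D u_k^\ell)\le1$. By \eqref{2.2}, and \eqref{2.3} with $v=u_k^\ell$,
\[
\begin{split}
\frac1{2E_k}\int\zeta f(G_k-\D u_k^\ell)\d\mu_k&\le\frac1{E_k}\int\ip{G_k}{(h_k^\ell-h_k)\ot\D\zeta}\d\mu_k\\
&=\int\ip{(H_k^\ell-H_k)\ot\D\zeta}{\mathrm d\Sigma_k}\\
&\qquad+\frac1{E_k}\int(\zeta^\ell-\zeta)\big(1-\ip{A_k}{\D u_k}\big)\d x .
\end{split}
\]
The last term was obtained by integrating by parts, and it is at most $C(\zeta)\ell$. By \eqref{7.2}--\eqref{7.3}, the term before it converges to $\int\ip{(H^\ell-H)\ot\D\zeta}\Sigma\d x$, which is also at most $C(\zeta)\ell$. On the other hand, $\D H_k^\ell\to\D H^\ell$ uniformly on the support of $\zeta$, so there
\[
\frac{(G_k-\D u_k^\ell)\mu_k}{\sqrt{E_k}}=\Xi_k-\D H_k^\ell\,\mu_k\longrightarrow\Xi-\D H^\ell
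\]
in distributions. By the Cauchy--Schwarz inequality, $|\int\ip{\Xi-\D H^\ell}\phi\d x|\le C(\zeta,\phi)\sqrt\ell$ for every test field $\phi$ supported in $\{\zeta=1\}$. Letting $\ell\to0$ proves the claim.

\smallskip
\emph{Step 3: decay.} We have shown that $(H,P)$ solves \eqref{7.1}. Hence
\[
|\D H|+|\D^2H|+|P|\le C_1\qquad\text{on }\mB_{1/2},
\]
with $C_1$ independent of the sequence and of $\vartheta$. Let $A_k'$ be the positive multiple of $A_k+\sqrt{E_k}\,\D H(0)$ for which $f(A_k')=1$. Since $\ip{A_k}{\D H(0)}\to0$, we have
\[
(A_k'-A_k)/\sqrt{E_k}\longrightarrow\D H(0).
\]
So $|A_k'-A_k|\le C_0\sqrt{E_k}$ for large $k$, with $C_0:=C_1+1$. Take $\zeta\ge0$ equal to $1$ on $\mB_\vartheta$, supported in $\mB_{2\vartheta}$, with $|\D\zeta|\le2/\vartheta$. We apply \eqref{2.4} with $v=A_k'x+b_k+\sqrt{E_k}H(0)$ and divide by $E_k$. By \eqref{7.2}--\eqref{7.3}, the right hand side converges to
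\[
-\int\big\langle\big(H-H(0)-\D H(0)x\big)\ot\D\zeta,\ \Sigma-\D H(0)\big\rangle\d x\ \le\ C_2\,\vartheta^{n+1},
\]
where $C_2$ is also independent of the sequence and of $\vartheta$. The integrands on the left hand side are non-negative, and $(\theta_\vartheta*\mu_k)(0)\to1$. Therefore the excess $e_k$ of the $k$th solution satisfies
\[
\limsup_{k\to\infty}\frac{e_k(0,\vartheta,A_k')}{E_k}\le C_2\vartheta .
\]
This is a contradiction if $\vartheta<\min\{\frac14,\frac1{2C_2}\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
By the Besicovitch differentiation theorem, $\mu$-a.e.\ point $x_0$ lies in the support of $\mu$, has $f(G(x_0))=1$, and satisfies
\[
\int_{\mB_r(x_0)}|G-G(x_0)|^2\d\mu=o\big(\mu(\mB_r(x_0))\big)\qquad\text{as }r\to0 .
\]
It suffices to show that (A) holds near any such point at which $\bS A$ has rank $n$, where $A:=G(x_0)$. Then $O_0$ can be taken to be the union of these neighbourhoods. Let $\mK$ be a small compact neighbourhood of $A$ in $\{f=1\}$.

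\smallskip
\emph{Step 1: $e(x_0,r,A)\to0$ as $r\to0$.} Rescale $\mB_r(x_0)$ to $\mB_1$, and normalise the rescaled solution $(u_r,G_r,\mu_r)$ by $u_r(0)=0$ and $\mu_r(\mB_1)=\mL^n(\mB_1)$. Then $\int_{\mB_1}|G_r-A|^2\d\mu_r\to0$. By \eqref{6.2}, $(\theta*\mu_r)(0)\to1$, so the first term of the excess tends to zero. By \eqref{6.3}, $G_r\mu_r\to A\mL^n$ weakly* in $\mB_1$. The maps $u_r-Ax$ form a precompact family in $C(\overline{\mB_1})$. Hence, for each $\zeta\in C_c^\infty(\mB_1)$ with $\zeta\geq0$, the right hand side of \eqref{2.4} with $v=Ax$ tends to zero, and so does $\int\zeta(1-\ip A{\D u_r})\d x$. As $0\le1-\ip A{\D u_r}\le2$, the second term of the excess tends to zero as well.

\smallskip
\emph{Step 2: H\"older continuity of $\D u$ and of the density.} Let $r_0$ be small and $x\in\mB_{r_0}(x_0)$. Lemma \ref{lemma10} on $\mB_{2r_0}(x_0)$, applied to a translate of $\theta_{1/2}$, gives $\frac12\le c(x,r_0)/c(x_0,2r_0)\le2$. Therefore
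\[
e(x,r_0,A)\le\e_1:=2^{n+1}e(x_0,2r_0,A),
\]
and $\e_1$ is as small as we wish. Put $r_i:=\vartheta^ir_0$. Proposition \ref{proposition11} yields, by induction, matrices $A_i(x)$ with $A_0(x)=A$ and
\[
e\big(x,r_i,A_i(x)\big)\le2^{-i}\e_1,\qquad|A_{i+1}(x)-A_i(x)|\le C_0\sqrt{2^{-i}\e_1}.
\]
The second bound keeps them in $\mK$ when $\e_1$ is small. Define $\alpha$ by $\vartheta^{2\alpha}=\frac12$. By \eqref{2.2} and Campanato's criterion \cite[Ch.~III]{G}, $\D u$ is $C^{0,\alpha}$ near $x_0$. Moreover $\D u(x)=\lim_iA_i(x)\in\mK$.

Lemma \ref{lemma10} on $\mB_{r_i}(x)$, applied to a translate of $\theta_\vartheta$, gives
\[
\Big|\frac{c(x',r_{i+1})}{c(x,r_i)}-1\Big|\le C\sqrt{2^{-i}\e_1}\qquad\text{for }|x'-x|\le r_i/2 .
\]
With $x'=x$, this shows that $\theta_{r_i}*\mu$ converges uniformly near $x_0$, at the rate $2^{-i/2}$, to a function $m$ bounded above and below by positive constants. Thus $\mu=m\mL^n$ there. With general $x'$, it shows that $m\in C^{0,\alpha}$. Finally, \eqref{2.3} with $v=u$ and \eqref{2.2} give $G=\D u$ a.e. So, near $x_0$,
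\begin{equation}\label{7.4}
\div\big(m\,\bS\D u\big)=0,\qquad f(\D u)=1 .
\end{equation}

\emph{Step 3: analyticity.} Suppose that $W:=(\D u,m)\in C^{0,\alpha}$ near $x_0$, for some $\alpha\in(0,1)$ with $\alpha\ne\frac12$. Fix a point $x_1$ near $x_0$ and set $A_1:=\D u(x_1)$, $h:=u-A_1x$ and $\pi:=m/m(x_1)-1$. Then \eqref{7.4} reads
\[
\div\bS(\D h+\pi A_1)=-\div(\pi\,\bS\D h),\qquad\ip{A_1}{\D h}=-\tfrac12f(\D h).
\]
The terms $\pi\,\bS\D h$ and $f(\D h)$ are $O(|x-x_1|^{2\alpha})$. Cut them off outside $\mB_r(x_1)$ and solve the resulting system on $\R^n$ by the Fourier transform. The multipliers are homogeneous of degree zero, so we obtain a solution $(\D h_1,\pi_1)$ with $L^2$ norm at most $Cr^{n/2+2\alpha}$. The difference $(h-h_1,\pi-\pi_1)$ solves \eqref{7.1}, with $A_1$ in place of $A$, in $\mB_r(x_1)$. Its components and their derivatives are therefore annihilated by $q_{A_1}(\p)$, and so are all affine functions. Let $\Psi(\rho)$ be the distance in $L^2(\mB_\rho(x_1))$ from $W$ to the affine maps. The interior estimates give
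\[
\Psi(\rho)\le C(\rho/r)^{n/2+2}\,\Psi(r)+Cr^{n/2+2\alpha}\qquad\text{for }0<\rho\le r,
\]
with constants which now depend on the solution, but not on $x_1$. By the standard iteration lemma, $\Psi(\rho)\le C\rho^{n/2+2\alpha}$. Campanato's theorem \cite[Ch.~III]{G} then gives $W\in C^{0,2\alpha}$ if $2\alpha<1$, and $W\in C^{1,2\alpha-1}$ if $2\alpha>1$.

We may decrease the initial $\alpha$ so that it is not a power of $2$. After finitely many repetitions, $u\in C^{2,\beta}$ and $m\in C^{1,\beta}$ for some $\beta>0$. System \eqref{7.4} is analytic, and it is elliptic along $(u,m)$ in the sense of Douglis and Nirenberg. The weights are $2$ for $u$ and $1$ for $m$, and $0$ and $-1$ for the two equations. By Morrey's theorem \cite{Mo}, solutions of such a system with this regularity are real analytic.

The first part of \eqref{1.2} holds because $f(\D u)$ is constant. The second holds because $m\div(\p f(\D u))=-\p f(\D u)\D m$ lies in the range of $\p f(\D u)$.
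\end{proof}

\section{Explicit examples and open cases}\label{section8}

Let $f=|\cdot|^2$. We show that both restrictions in Theorem \ref{theorem3} are needed.

First, let $n=N=2$ and $k\ge2$. By \eqref{2.1}, the map $\hat w_k$ satisfies \eqref{1.4} with $G=\D\hat w_k$ and $\mu=|z|^{k^2-1}\mL^2$. Its gradient has singular values $(1+k^2)^{-1/2}$ and $k(1+k^2)^{-1/2}$ at every $z\ne0$. The origin is singular and belongs to the support of $\mu$. So an exceptional $\mu$-nullset must be allowed, even when the rank is uniformly full.

Second, let $u$ and $F$ be as in Theorem \ref{theorem1}, and set $\mu:=\mathbf 1_F\mL^n$ and $G:=e_1\ot e_1$. Then $G=\D u$ a.e.\ on $F$, and $F$ is a union of segments parallel to $e_1$ with both ends on $\p\Om$. Hence \eqref{1.4} holds in $\Om$, with $v_j$ obtained by mollification. Here the rank is one, and $\mu$ is carried entirely by $\Sing(u)$.

\begin{remark}
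Theorem \ref{theorem1} does not cover $n=3$ or $N=2$, where we have counterexamples only for Lipschitz data. Neither of Theorems \ref{theorem1}--\ref{theorem2} covers $n=2$ or real analytic data. Theorem \ref{theorem3} gives no information outside the support of $\mu$, and none when $N<n$.
\end{remark}

\end{document}
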